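# A dimension count for reductive spherical subgroups of semisimple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop and Röhrle recently classified the connected reductive spherical subgroups of non-simple semisimple groups in arbitrary characteristic. Their proof lifts to characteristic zero and applies the classification of Brion and Mikityuk. We deduce their theorem directly from the list for simple groups, using one dimension inequality. The argument is the same in every characteristic, so it also reproves the completeness of the Brion–Mikityuk list. We also correct the indecomposability hypothesis and describe the pairs that the correction excludes.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p\ge0$. All subgroups are closed and reduced. A *pair* $(G,H)$ consists of a connected semisimple group $G$ and a connected reductive subgroup $H$. It is *spherical* if $H$ has a dense orbit on the flag variety $G/B$.

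An *isogeny* is a surjective homomorphism with finite kernel, not necessarily central. It induces a bijection on connected subgroups which preserves reductivity and sphericity. Two pairs are *isogenous* if both are images of a third pair under isogenies. This relation is transitive, as one sees by taking the reduced identity component of a fibre product.

We may therefore assume that $G=G_1\times\dots\times G_r$ with all $G_i$ simple. Let $p_i:G\to G_i$ be the projections. A simple factor $K$ of $H$ *meets* the index $i$ if $p_i(K)\ne1$. It is *shared* if it meets at least two indices. Join two indices whenever some simple factor meets both. The pair is *strictly indecomposable* if the resulting graph is connected. This property is invariant under isogeny.

**Theorem A.** *Let $(G,H)$ be a strictly indecomposable spherical pair with $G$ not simple. Then it is isogenous to one of the following pairs.*

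| | $G$ | $H$ | |
|---|---|---|---|
| (S0) | $K\times K$ | $\Delta K$ | $K$ simple |
| (S1) | $SL_{n+1}\times SL_n$ | $\mathbb G_m\cdot\Delta SL_n$ | $n\ge2$ |
| (S2) | $SO_{n+1}\times SO_n$ | $\Delta SO_n$ | $n\ge5$ |
| (S3) | $Sp_{2n+4}\times Sp_4$ | $Sp_{2n}\cdot\Delta Sp_4$ | $n\ge1$ |
| (S4) | $SL_{m+2}\times Sp_{2n+2}$ | $\mathbb G_m\cdot SL_m\cdot\Delta SL_2\cdot Sp_{2n}$ | $m\ge1,\ n\ge0$ |
| (S5) | $SL_{m+2}\times Sp_{2n+2}$ | $SL_m\cdot\Delta SL_2\cdot Sp_{2n}$ | $m\ge3,\ n\ge0$ |
| (S6) | $Sp_{2m+2}\times Sp_{2n+2}$ | $Sp_{2m}\cdot\Delta SL_2\cdot Sp_{2n}$ | $m,n\ge0$ |
| (S7) | $Sp_{2m+2}\times Sp_4\times Sp_{2n+2}$ | $Sp_{2m}\cdot\Delta SL_2\cdot\Delta SL_2\cdot Sp_{2n}$ | $m,n\ge0$ |
| (S8) | $Sp_{2l+2}\times Sp_{2m+2}\times Sp_{2n+2}$ | $Sp_{2l}\cdot Sp_{2m}\cdot Sp_{2n}\cdot\Delta SL_2$ | $l,m,n\ge0$ |
| (S9) | $Sp_8\times Sp_{2n+2}$ | $\mathsf G_2\cdot\Delta SL_2\cdot Sp_{2n}$ | $p=2,\ n\ge0$ |

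Here $\Delta$ marks a factor embedded diagonally through the standard block embeddings. It meets all indices, except in (S7). There the two copies of $\Delta SL_2$ join the two factors of $Sp_2\times Sp_2\subset Sp_4$ to the first and third factor of $G$, respectively.

### The hypothesis

Theorem A is the main theorem of Knop and Röhrle [KR26, Thm. 1.1], with one necessary correction. They assume only that $H\neq G$ and that the pair is not isogenous to a product of two non-trivial pairs. Read literally, this is too weak.

For example, embed $GL_2$ in $SL_3$ as a Levi subgroup, and let
$$H=\{(x,y)\in GL_2\times GL_2:\det x=\det y\}\subset SL_3\times SL_3 .$$
This group contains the spherical subgroup $SL_2\times SL_2$, so it is spherical. The pair is not isogenous to a product, because $\dim H=7$ and $H$ intersects each factor in $SL_2$. It is not in the table, because its graph is disconnected. Trivial direct factors, as in $\mathbb G_m\times SL_2\subset SL_2\times SL_2$, must also be excluded. In characteristic zero the need for the strict hypothesis is well known; see [Av, §3].

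Every pair in the table is strictly indecomposable. Hence **Theorem A proves the conclusion of [KR26, Thm. 1.1] for every pair for which it is true.** Theorem B in §6 describes all the other spherical pairs.

Like that theorem, Theorem A asserts that the list is complete. The sphericity of the listed pairs is a separate statement [KR26, §3], which we neither use nor reprove.

### Previous work and what is new

For simple $G$, the classification is due to Krämer [Kr] when $p=0$ and to Knop and Röhrle [KR15] in general. For $p=0$, Theorem A is due to Brion [Br] and Mikityuk [Mi], and the possible centres of $H$ were determined by Yakimova [Ya].

The only proof for arbitrary $p$ that I know is the one in [KR26]. It is an induction along chains of maximal reductive subgroups. Besides the two facts quoted in §2, it uses:

- the Brion–Mikityuk classification;
- a deformation theorem for subgroup schemes over $\mathbb Z$;
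- a structure theorem for generic stabilizers, and their comparison across characteristics;
- Bravi and Pezzini's tables of spherical systems;
- separate arguments for subgroups in characteristic $2$ that do not lift.

The proof below needs neither the induction nor these five ingredients. It attaches an integer $w_i$ to each factor $G_i$ by counting roots in centralizers of tori. The sum of these integers is at most the dimension of the shared part of $H$ (Lemma 2). This one inequality determines both which factors can be shared and how they fit together.

Several ideas are borrowed. Determining first which factors can be shared is the strategy of Mikityuk and of Arzhantsev and Chuvashova [AC]. The test $\delta\ge N(K)$ used below appears in [AC], where the cases that survive it are settled by computing generic stabilizers in characteristic zero. Lemma 1 is a standard conjugacy argument. The removal of twists at the end of §5 follows [KR26].

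## 2. Two quoted results

For a connected reductive group $L$, let $N(L)$ be the number of positive roots. Put $b(L)=N(L)+\operatorname{rk}L$, the dimension of a Borel subgroup. Thus $\dim L=N(L)+b(L)$.

**Fact 1** ([Kn, Cor. 2.6]; due to Brion and Vinberg for $p=0$). *A spherical subgroup of $G$ has finitely many orbits on $G/B$.*

**Fact 2** ([KR15, Tables 1 and 2]). *Up to isogeny, the spherical pairs with $G$ simple and $H\ne G$ are the following five families and the pairs in the table below.*

- **(A)** $S(GL_m\times GL_n)\subset SL_{m+n}$, and $SL_m\times SL_n\subset SL_{m+n}$ for $m\ne n$.
- **(B)** $SO_m\times SO_n\subset SO_{m+n}$ for $m+n\ge7$, and $SO_5\subset SO_6$.
- **(C)** $Sp_{2m}\times Sp_{2n}\subset Sp_{2m+2n}$.
- **(E)** $\mathsf A_1\mathsf A_5\subset\mathsf E_6$, $\ \mathsf A_1\mathsf D_6\subset\mathsf E_7$, $\ \mathsf A_1\mathsf E_7\subset\mathsf E_8$.
- **(X)** $\mathsf G_2\times Sp_2\subset Sp_8$ for $p=2$.

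Here $m,n\ge1$. The table also records $\delta=\dim H-N(G)$, and $N(K)$ for each simple factor $K$ of $H$.

| $H\subset G$ | $\delta$ | $N(K)$ |
|---|---|---|
| $SO_n\subset SL_n$, $\ Sp_{2n}\subset SL_{2n+1}$, $\ GL_n\subset Sp_{2n}$, $\ GL_n\subset SO_{2n+1}$ | $0$ | $\ge1$ |
| $\mathsf A_1\mathsf A_1\subset\mathsf G_2$, $\ \mathsf A_1\mathsf C_3\subset\mathsf F_4$, $\ \mathsf C_4\subset\mathsf E_6$, $\ \mathsf A_7\subset\mathsf E_7$, $\ \mathsf D_8\subset\mathsf E_8$ | $0$ | $\ge1$ |
| $Sp_{2n}\subset SL_{2n}$, $n\ge3$ | $2n$ | $n^2$ |
| $\mathbb G_m\cdot Sp_{2n}\subset SL_{2n+1}$, $n\ge2$ | $1$ | $n^2$ |
| $\mathbb G_m\times Sp_{2n}\subset Sp_{2n+2}$, $n\ge1$ | $n^2-n$ | $n^2$ |
| $GL_n$, or $SL_n$ with $n$ odd, in $SO_{2n}$, $n\ge4$ | $n,\ n-1$ | $\binom n2$ |
| $\mathsf G_2\subset SO_7$, $\ \mathsf G_2\subset SO_8$ | $5,\ 2$ | $6$ |
| $Spin_7\subset SO_9$, $\ SO_2\times Spin_7\subset SO_{10}$ | $5,\ 2$ | $9$ |
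| $\mathsf A_2\subset\mathsf G_2$ | $2$ | $3$ |
| $\mathsf B_4\subset\mathsf F_4$ | $12$ | $16$ |
| $\mathsf F_4\subset\mathsf E_6$ | $16$ | $24$ |
| $\mathsf D_5\subset\mathsf E_6$, $\ \mathbb G_m\cdot\mathsf D_5\subset\mathsf E_6$ | $9,\ 10$ | $20$ |
| $\mathbb G_m\cdot\mathsf E_6\subset\mathsf E_7$ | $16$ | $36$ |

We have omitted entries of [KR15] that repeat listed ones through triality, low-rank isomorphisms or non-central isogenies. Note that **$\delta<N(K)$ in every row.**

## 3. The inequality

Recall that the centralizer of a torus $S$ in a connected reductive group is connected and reductive. Its roots are the roots that are trivial on $S$.

**Lemma 1.** *If $(G,Q)$ is a spherical pair and $S\subset Q$ is a torus, then*
$$N(C_G(S))\le\dim C_Q(S)-\dim S.$$

*Proof.* Choose $B\supset S$ and put $X=G/B$. The fixed point set $X^S$ contains $C_G(S)B/B$, which has dimension $N(C_G(S))$. Every $C_Q(S)$-orbit in $X^S$ has dimension at most $\dim C_Q(S)-\dim S$. By Fact 1, it therefore suffices to show that for $x\in X^S$ the set $Qx\cap X^S$ consists of finitely many $C_Q(S)$-orbits.

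Choose $S\subset T_x\subset T$, where $T_x$ is a maximal torus of the stabilizer $Q_x$ and $T$ is a maximal torus of $Q$. Suppose that $q\in Q$ and $qx\in X^S$. Then $q^{-1}Sq\subset Q_x$. After multiplying $q$ on the right by an element of $Q_x$, we have $q^{-1}Sq\subset T_x$. Now $T$ and $qTq^{-1}$ are maximal tori of $C_Q(S)$, so they are conjugate in it. Hence $q\in C_Q(S)N_Q(T)$. Since $T\subset C_Q(S)$ and $N_Q(T)/T$ is finite, the claim follows. ∎

For a connected reductive subgroup $M\subset G$, define
$$w(G,M)=\max_S\ \bigl[\,N(C_G(S))-\dim C_M(S)+\dim S\,\bigr],$$
where $S$ runs over the tori in $M$. Informally, $w$ bounds from below the number of parameters of the $M$-orbits on $G/B$. The choice $S=1$ gives
$$w(G,M)\ge N(G)-\dim M.\tag{1}$$

**Lemma 2.** *Let $(G,H)$ be spherical and let $D$ be a product of simple factors of $H$. Let $E$ be the product of $Z(H)^\circ$ and the remaining simple factors. Put $M_i=p_i(E)$ and $w_i=w(G_i,M_i)$. Then:*

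- *(a) $\sum_i w_i\le\dim D$.*
- *(b) $w_i\ge N(p_i(D))$ for every $i$.*
- *(c) If all simple factors of $D$ are shared, then $w_i\le b(D)$ for every $i$.*

*Proof.* (a) The group $D$ commutes with each $M_i\subset G_i$. So $Q=D\cdot\prod_iM_i$ is connected and reductive. It contains $H$, so it is spherical. Given tori $S_i\subset M_i$, put $S=\prod_i S_i$. Then
$$C_G(S)=\prod_i C_{G_i}(S_i),\qquad C_Q(S)=D\cdot\prod_i C_{M_i}(S_i).$$
Apply Lemma 1, choosing each $S_i$ to attain $w_i$.

(b) Take $S$ to be a maximal torus of $M_i$. Then $C_{M_i}(S)=S$ and $C_{G_i}(S)\supset p_i(D)$.

(c) Each simple factor of $D$ meets an index $j\ne i$. So (b) gives $\sum_{j\ne i}w_j\ge N(D)$, and (a) gives $w_i\le\dim D-N(D)$. ∎

## 4. Which factors can be shared

**Lemma 3.** *Let $G$ be simple, and let either $H=G$ or $(G,H)$ be listed in Fact 2. In type $\mathsf A_1$ take $G=SL_2$. Let $K$ be a simple factor of $H$, and let $M$ be the product of $Z(H)^\circ$ and the other simple factors. If $w(G,M)\le b(K)$, then $(G,K,M)$ is one of the following triples.*

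| | $G$ | $K$ | $M$ | |
|---|---|---|---|---|
| (L1) | $K$ | $K$ | $1$ | $\operatorname{rk}K\ge2$ |
| (L2) | $Sp_{2n+2}$ | $SL_2$ | $Sp_{2n}$ | $n\ge0$ |
| (H1) | $SL_{m+1}$ | $SL_m$ | $\mathbb G_m$ | $m\ge3$ |
| (H2) | $SO_{m+1}$ | $SO_m$ | $1$ | $m\ge5$ |
| (H3) | $Sp_{2n+4}$ | $Sp_4$ | $Sp_{2n}$ | $n\ge1$ |
| (H4) | $SL_{n+2}$ | $SL_2$ | $\mathbb G_m\cdot SL_n$ | $n\ge1$ |
| (H5) | $SL_{n+2}$ | $SL_2$ | $SL_n$ | $n\ge3$ |
| (H6) | $Sp_8$ | $SL_2$ | $\mathsf G_2$ | $p=2$ |

*Moreover, $w(G,M)=b(K)$ in the cases (H1)–(H6).*

We call (L1) and (L2) *light*, and (H1)–(H6) *heavy*.

*Proof.* Write $w=w(G,M)$ and $b=b(K)$. The case $H=G$ is light. For the pairs in the table of Fact 2, inequality (1) gives
$$w\ge\dim K-\delta>\dim K-N(K)=b,$$
so they do not occur. It remains to treat the five families. In (A), (B) and (C) we may assume by symmetry that $K$ lies in the first block.

**(A)** Here $K=SL_m$ with $m\ge2$, and $b=\binom{m+1}2-1$. If $n=1$, then (1) gives $w\ge b+1-\dim M$. So $M=\mathbb G_m$ and $w=b$, which is (H1) or (H4).

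Let $n\ge2$. Let $S$ be the identity component of the group of diagonal matrices in $M$ whose first $m+2$ entries are equal. Then $C_G(S)\supset SL_{m+2}$, and $S$ has codimension at most $2$ in the diagonal torus of $M$. Unless $M=SL_3$, exactly one positive root of $M$ is trivial on $S$, and so
$$w\ge\tbinom{m+2}2-4=b+m-2.$$
If $M=SL_3$, then (1) gives $w\ge\binom{m+3}2-8=b+2(m-2)$. In both cases $m=2$ and $w=b$, which is (H4) or (H5).

**(B)** We have $b(SO_m)=\lfloor m^2/4\rfloor=N(SO_{m+1})$. If $n=1$, then $m\ge5$, $M=1$ and $w=b$, which is (H2).

Let $n\ge2$, and note that $m\ge3$. For $2\le n'\le n$ with $n-n'$ even, let $S$ be the standard maximal torus of $SO_{n-n'}\subset SO_n$. Then
$$N(C_G(S))=N(SO_{m+n'}),\qquad \dim C_{SO_n}(S)-\dim S=\dim SO_{n'}.$$
These equalities depend only on the weights of $S$ on the natural modules, so they hold for $p=2$ as well.

If $m\ne4$, then $K=SO_m$ and $M=SO_n$. Taking $n'=2$ or $n'=3$ gives, respectively,
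$$w\ge N(SO_{m+2})-1=b+\lceil m/2\rceil-1\qquad\text{or}\qquad w\ge N(SO_{m+3})-3=b+m-2.$$
If $m=4$, then $n\ge3$, $b=2$ and $M=\mathsf A_1\cdot SO_n$. Taking $n'=3$ or $n'=4$ gives $w\ge9-3-3=3$ or $w\ge12-3-6=3$. In all four cases $w>b$.

**(C)** Here $K=Sp_{2m}$ and $b=m^2+m$. Let $S$ be a maximal torus of $Sp_{2n-2}\subset M$. Then $C_G(S)=Sp_{2m+2}\times S$ and $C_M(S)=Sp_2\times S$, so
$$w\ge(m+1)^2-3=b+m-2.$$
Thus either $m=1$, which is (L2), or $m=2$ and $w=b$, which is (H3).

**(E)** If $K$ is the larger factor, then (1) gives $w\ge33,\,60,\,117$, whereas $b=20,\,36,\,70$.

Let $K$ be of type $\mathsf A_1$. Its roots are two roots $\pm\theta$ of $G$, and the roots of $M$ are those orthogonal to $\theta$. All roots of $G$ are conjugate, so $\theta$ is a root of a Levi subgroup of type $\mathsf D_4$. The connected centre $S$ of this Levi subgroup lies in $C_H(K)^\circ=M$, and $\operatorname{rk}M-\dim S=3$. Exactly six roots of $\mathsf D_4$ are orthogonal to $\theta$. Hence $w\ge12-6-3=3>b$.

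**(X)** If $K=\mathsf G_2$, then (1) gives $w\ge13>8=b$. If $K=Sp_2$, it gives $w\ge16-14=b$, which is (H6). ∎

## 5. Proof of Theorem A

Each $H_i=p_i(H)$ is spherical in $G_i$. After isogenies of the factors $G_i$, we may assume that every $(G_i,H_i)$ is one of the standard pairs allowed in Lemma 3.

Suppose that a shared factor $K$ meets $i$. By Lemma 2(c) with $D=K$, Lemma 3 applies to the factor $p_i(K)$ of $H_i$. If $K$ is the only shared factor meeting $i$, we call the index $i$ light or heavy accordingly. Since the graph is connected and $r\ge2$, every index is met by a shared factor.

We first identify the pair up to the isogenies $K\to p_i(K)$ through which the shared factors are embedded.

### Case 1: there is exactly one shared factor $K$

Then $K$ meets every index, and Lemma 2 gives
$$w_1+\dots+w_r\le N(K)+b(K),\qquad w_i\ge N(K).$$
If some index is heavy, say $w_1=b(K)$, then $r=2$ and $w_2=N(K)<b(K)$, so index $2$ is light. If all indices are light, then $(r-2)N(K)\le\operatorname{rk}K$. So either $r=2$, or $r=3$ and $K$ has type $\mathsf A_1$. This leaves the following possibilities.

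- $\operatorname{rk}K\ge2$. Index $2$ is (L1), and index $1$ is (L1), (H1), (H2) or (H3). These give (S0), (S1), (S2) and (S3).
- $\operatorname{rk}K=1$ and $r=2$. Index $2$ is (L2), and index $1$ is (H4), (H5), (L2) or (H6). These give (S4), (S5), (S6) and (S9).
- $\operatorname{rk}K=1$ and $r=3$. All three indices are (L2). This gives (S8).

### Case 2: there are $s\ge2$ shared factors

Call an index $i$ *double* if it is met by two distinct shared factors $K$ and $K'$. Then $p_i(K)$ and $p_i(K')$ are distinct factors of $H_i$, and Lemma 3 applies to both. So $H_i\subset G_i$ is one of
$$S(GL_2\times GL_2)\subset SL_4,\quad Sp_4\times Sp_4\subset Sp_8,\quad Sp_4\times Sp_2\subset Sp_6,\quad Sp_2\times Sp_2\subset Sp_4.$$
Lemma 2(c) with $D=KK'$, together with (1), gives
$$N(G_i)-\dim Z(H_i)\le b(K)+b(K').$$
In the four cases this reads $5\le4$, $\ 16\le12$, $\ 9\le8$ and $4\le4$. Only the last case occurs.

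By connectedness, every shared factor meets a double index, and so has type $\mathsf A_1$. Apply Lemma 2 to the product $D$ of all shared factors. It gives $\sum_i w_i\le3s$. Here $w_i=N(Sp_4)=4$ at a double index, and $w_i\ge1$ at every other index.

Divide each $w_i$ equally among the shared factors that meet $i$. Every shared factor meets a double index and at least one further index, so it receives at least $2+1=3$. Hence it receives exactly $3$. It therefore meets exactly one double index and exactly one other index $j$, and $w_j=1$. This index $j$ is light, since a heavy one would have $w_j=2$.

By connectedness, there is one double index and there are two indices of type (L2). This gives (S7).

### Removing the twists

In both cases we can number the indices so that every shared factor meets $1$ and every $j\ne1$ is light. For $j\ne1$ the group $H_j$ is semisimple, so $Z(H)^\circ\subset G_1$. Each unshared factor lies in a single $G_i$. Therefore $H=D\cdot\prod_iM_i$, where $D$ is the product of the shared factors and the $M_i$ are as in Lemma 2. It remains to make each shared factor $K$ diagonal.

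Suppose that $\operatorname{rk}K\ge2$. Then $r=2$ and $p_2:K\to G_2$ is an isogeny. Consider the subgroup
$$\{(y\,p_1(x),\,x):x\in K,\ y\in M_1\}\subset G_1\times K.$$
The isogeny $\mathrm{id}\times p_2$ maps it onto $H$. The isogeny $\mathrm{id}\times p_1$ maps it onto $M_1\cdot\Delta p_1(K)\subset G_1\times p_1(K)$, which is the listed pair.

Suppose that $\operatorname{rk}K=1$, and choose an isogeny $SL_2\to K$. For each index $i$ met by $K$, the composite $SL_2\to p_i(K)=SL_2$ is an isogeny. After conjugation by an element of $p_i(K)$, it equals $F^{a_i}$ for some $a_i\ge0$. Here $F$ is the standard Frobenius map, or the identity if $p=0$.

For $j\ne1$, the map $F$ on $G_j=Sp_{2n+2}$ preserves both blocks $Sp_2$ and $Sp_{2n}$. Pull $H$ back along $F^{a_j}$ on the factor $G_j$, and then push it forward along $F^{a_1}$ on that factor. This replaces $a_j$ by $a_1$ and changes nothing else. Once this is done for all $j\neq 1$ met by $K$, the factor $K$ is diagonal. In (S7) we treat the two shared factors in turn. This proves Theorem A. ∎

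## 6. The remaining spherical pairs

The following complement is not needed for Theorem A. It accounts for examples like the one in §1. For $p=0$ it is due to Yakimova [Ya]; see also [Av, §3]. A prime denotes the derived subgroup.

**Theorem B.**

*(a) Let $(G,H)$ be any spherical pair. Write $G=\prod_aG^a$ according to the connected components of its graph, and let $H^a$ be the projection of $H$ to $G^a$. Then each $(G^a,H^a)$ is spherical, and either $G^a$ is simple or the pair is isogenous to one of (S0)–(S9). Moreover,*
$$\prod_a(H^a)'\subset H\subset\prod_aH^a.\tag{2}$$

*(b) Conversely, let spherical pairs $(G^a,H^a)$ of these kinds be given. Let $I$ be the set of $a$ for which $(H^a)'$ is not spherical in $G^a$. A connected group $H$ satisfying (2) is spherical if and only if it maps onto $\prod_{a\in I}H^a/(H^a)'$.*

*Proof.* (a) Every simple factor of $H$ lies in a single $G^a$, which gives (2). Each $(G^a,H^a)$ is spherical and strictly indecomposable, so Theorem A applies unless $G^a$ is simple.

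(b) Put $\widehat H=\prod_aH^a$ and $A_a=H^a/(H^a)'$. The lists show that $\dim A_a\le1$. Let $x=(x_a)$ lie in the open $\widehat H$-orbit on $G/B$, and let $R_a\subset A_a$ be the image of the stabilizer of $x_a$ in $H^a$.

Since $H$ is normal in $\widehat H$, the $H$-orbits in $\widehat Hx$ are translates of one another. So $H$ is spherical if and only if it is transitive on $\widehat Hx$. This holds if and only if the image of $H$ and $\prod_aR_a$ together generate $\prod_aA_a$.

The same criterion, applied to $(H^a)'\subset H^a$, shows that $R_a=A_a$ exactly when $a\notin I$. For $a\in I$, the group $R_a$ is therefore finite. Since $\prod_{a\in I}A_a$ is connected, the assertion follows. ∎
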